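\documentclass[12pt]{amsart}

\title{A short proof that polynomials can be dynamically distinguished}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,url}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fatou}{Fatou's Theorem}
\newtheorem*{hilbert}{Hilbert Irreducibility Theorem}
\newtheorem*{chebotarev}{Chebotarev Density Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Reducing $x^k+m$ modulo a prime $p$ gives a self-map of $\F_p$.
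Bridy and Garton proved that for each $k\geq2$ there are arbitrarily large
finite sets of integers $m$ for which these maps are pairwise non-isomorphic
for a proportion of primes as close to one as desired.
Their argument rests on Morton's computation of the Galois groups of dynatomic
polynomials. We give a short proof that needs neither these groups nor the
irreducibility of the polynomials. A classical theorem of Fatou shows that the
Galois group of the periodic points is generated by elements that move at most
two cycles, and a second moment estimate shows that this is enough.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a map from a set to itself, and write $f^n$ for its $n$th iterate.
An \emph{$n$-cycle} of $f$ is the orbit of a periodic point of least period $n$.
For $f\in\Z[x]$ and a prime $p$, the \emph{functional graph} $\Gamma_{f,p}$ has
vertex set $\F_p$ and an arrow from each $a$ to $f(a)$.
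Following Bridy and Garton~\cite{BG17}, call a set of polynomials in $\Z[x]$
\emph{dynamically distinguishable mod $p$} if no two of its members have
isomorphic graphs.

Konyagin et al.~\cite{Ketal} bounded the number of functional graphs that arise
from polynomials of a given degree over a finite field, and suggested that
$\{x^2+m\mid 0\leq m<p\}$ is dynamically distinguishable mod $p$ whenever
$p\neq2,17$. Bridy and Garton kept the polynomials fixed, let the prime vary,
and obtained the following result \cite[Theorem~1.1]{BG17}.
We give a new proof of it, which concludes in Section~\ref{final}.

\begin{theorem}[Bridy--Garton]\label{main}
Let $k\geq2$ and $M\geq1$ be integers, and let $\epsilon>0$.
There are infinitely many $M$-element sets $\mathcal M\subseteq\Z$ such that
$\{x^k+m\mid m\in\mathcal M\}$ is dynamically distinguishable mod $p$ for all
$p$ in a set of primes of natural density greater than $1-\epsilon$.
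\end{theorem}

\noindent In~\cite{BG17} the conclusion is written as an inequality for the
density of the set of \emph{all} distinguishing primes. It is proved there in
the sense stated above, by exhibiting a subset of that set. Neither proof
addresses whether the full set has a density.

The original proof starts from Morton's theorem~\cite{Mor98} that the dynatomic
polynomials of $x^k+c$ have full wreath products as Galois groups and linearly
disjoint splitting fields. That theorem includes the irreducibility of these
polynomials, a substantial result with proofs by Bousch~\cite{Bousch} (for
$k=2$), Lau and Schleicher (see~\cite{Sch}), Morton~\cite{Mor96}, and Gao and
Ou~\cite{GO}. Bridy and Garton extend the disjointness to translates of $c$,
estimate fixed point proportions in the wreath products by means of rencontres
numbers, and then specialize. Their sequel~\cite{BG20} computes all moments of
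the number of $n$-cycles, again starting from Morton's theorem.

We keep their plan of comparing short cycles by means of Hilbert irreducibility
and a density theorem, but we never determine a Galois group or prove that
anything is irreducible. The following standard example illustrates the
information that we use instead.

\begin{example}
For generic $c$, the map $x^2+c$ has two fixed points and two $3$-cycles.
When $c$ travels once around $1/4$, the fixed points change places. When it
travels around $-7/4$, the $3$-cycles change places. When it travels around a
root of $16c^2+4c+7$, one $3$-cycle is rotated. In each case the other cycles
return to their starting positions.
\end{example}

The proof has three steps.
\begin{itemize}
\item In Section~\ref{galois}, we show that for $f=x^k+c$ and odd $N$, the
Galois group of $f^N(x)-x$ over $\Q(c)$ fixes no root and is generated by
``swaps'' and ``rotations'' like those in the example. The only input from
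dynamics is Fatou's theorem that a parabolic basin contains a critical point.
\item In Section~\ref{groups}, we show that in \emph{any} group with these two
properties, two random elements are unlikely to fix the same number of
$n$-cycles for every $n\mid N$, provided that $\sum_{n\mid N}1/n$ is large.
\item In Section~\ref{final}, we specialize. We give each of the $M$
polynomials its own parameter, which makes their independence automatic.
\end{itemize}

The facts in the first step are known, and we prove them in full to show how
little they require. The two kinds of local monodromy, and the use of the single
critical orbit to control them, go back to Douady and Hubbard~\cite{DH}; see the
lemma on parabolic parameters in~\cite{Sch}, and the summary in
\cite[Section~3]{DKO}. We need only the easy half of this picture, since we
never ask whether a given loop acts nontrivially. The expansions at $c=\infty$
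in Lemma~\ref{constants}, and the use of the coprimality of $k$ and $k^N-1$,
follow Morton~\cite{Mor96}. Estimating fixed point proportions by two moments is
also a familiar device; see Cameron and Cohen~\cite{CC}. The contribution of
this note is the observation that these local facts already imply
Theorem~\ref{main}.

\section{Galois groups of periodic points}\label{galois}

Fix $k\geq2$ and an odd positive integer $N$. Let
\[
f(x)=x^k+c\qquad\text{and}\qquad F(c,x)=f^N(x)-x\in\Z[c][x],
\]
and write $f_b(x)=x^k+b$ for $b\in\C$. The polynomial $F$ is monic in $x$, and
$F(0,x)=x^{k^N}-x$ has simple roots. Thus $F$ has $k^N$ distinct roots, which we
regard as germs of holomorphic functions at $c=0$. Let $X$ be the set of these
roots, and put
\[
L=\Q(c)(X)\qquad\text{and}\qquad G=\Gal(L/\Q(c)).
\]
The map $f$ permutes $X$ and commutes with $G$. From now on, \emph{cycle} means
cycle of $f$. The cycle lengths in $X$ are exactly the divisors of $N$: indeed,
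evaluation at $c=0$ is injective on $X$, and a primitive $(k^n-1)$th root of
unity has least period $n$ under $x^k$.

Let $\Delta$ be the finite set of $b\in\C$ for which $F(b,x)$ has a multiple
root. Analytic continuation along loops in $\C\setminus\Delta$ based at $0$
permutes $X$. As usual, the resulting \emph{monodromy group} is the Galois group
of $F$ over $\C(c)$.

\begin{lemma}\label{constants}
The group $G$ equals the monodromy group, and no element of $X$ is fixed by all
of $G$.
\end{lemma}

\begin{proof}
Write $\zeta_j$ for a primitive $j$th root of unity. The roots of $F(0,x)$ are
simple and lie in $\Q(\zeta_{k^N-1})$, so Hensel's lemma embeds $L$ in
$\Q(\zeta_{k^N-1})((c))$.

Next, substitute $c=-t^{-k}$ and $x_i=y_i/t$ in the equations $x_{i+1}=f(x_i)$,
where $i\in\Z/N\Z$. They become
\[
y_i^k=1+t^{k-1}y_{i+1}\qquad(i\in\Z/N\Z).
\]
At $t=0$ the solutions are the $k^N$ tuples of $k$th roots of unity, and at each
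of them the Jacobian matrix is diagonal and invertible. By Hensel's lemma they
lift to $k^N$ solutions over $\Q(\zeta_k)[[t]]$. A solution is determined by
$x_0$, so we obtain all the roots of $F$. Hence $L$ embeds in
$\Q(\zeta_k)((t))$, with every element of $X$ having valuation $-1$. Nonzero
elements of $\Q(c)$ have valuation divisible by $k$, so no element of $X$ lies
in $\Q(c)$. This proves the second claim.

The algebraic closure of $\Q$ in $L$ now embeds in both $\Q(\zeta_{k^N-1})$ and
$\Q(\zeta_k)$. As $k^N-1$ and $k$ are coprime, it equals $\Q$. So $L/\Q$ is a
regular extension, and extending the constants from $\Q$ to $\C$ does not change
the Galois group.
\end{proof}

To control the monodromy, we bound the number of roots that can collide at one
parameter. Let $g\in\C[x]$ and $z,v,w\in\C$, with $|v|=1$. Say that $w$
\emph{approaches} $(z,v)$ under $g$ if, as $j\to\infty$,
\[
g^j(w)\to z,\qquad g^j(w)\neq z,\qquad\text{and}\qquad
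\frac{g^j(w)-z}{|g^j(w)-z|}\to v.
\]
A point approaches at most one pair. We use the following classical result; see
\cite[\S10]{Milnor}, where the vectors $v$ are the attracting directions at $z$.

\begin{fatou}
Let $g\in\C[x]$ have degree at least two, and let $z$ be a root of $g(x)-x$ of
multiplicity $e\geq2$. Then there are $e-1$ distinct unit vectors $v$ such that
$(z,v)$ is approached under $g$ by a critical point of $g$.
\end{fatou}

\begin{lemma}\label{collisions}
Suppose that $b\in\C$, that $n\mid N$, and that $f_b^n(x)-x$ has a multiple
root. If the multiple roots of $F(b,x)$ have multiplicities $e_1,\dots,e_s$,
then $\sum_j(e_j-1)\leq n$.
\end{lemma}

\begin{proof}
Put $h=f_b$ and $g=h^N$. Fatou's Theorem supplies $\sum_j(e_j-1)$ pairs that are
approached under $g$ by critical points of $g$. By the chain rule, $g$ maps each
of its critical points into the $h$-orbit of $0$. So each of these pairs is
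approached by $h^i(0)$ for arbitrarily large $i$.

Let $z$ be a multiple root of $h^n(x)-x$, so that $h^n(z)=z$ and $(h^n)'(z)=1$.
Then $z$ is also a multiple root of $g(x)-x$, so some $h^{i_0}(0)$ approaches a
pair $(z,v)$. The numbers $\lambda_i=(h^i)'(z)$, for $i\geq0$, are nonzero and
satisfy $\lambda_{i+n}=\lambda_i$. Since $h^i$ commutes with $g$, the point
$h^{i_0+i}(0)$ approaches
\[
\bigl(h^i(z),\,v\lambda_i/|\lambda_i|\bigr).
\]
This pair depends only on $i$ mod $n$, so there are at most $n$ pairs in all.
\end{proof}

\begin{definition}
Let $\tau\in G$. The \emph{support} of $\tau$ is the set of points of $X$ that
it moves; this is a union of cycles, since $\tau$ commutes with $f$. We call
$\tau$ a \emph{rotation} if its support is one cycle, and a \emph{swap} if its
support consists of two cycles and it interchanges them.
\end{definition}

\begin{theorem}\label{generators}
The group $G$ is generated by rotations and swaps.
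\end{theorem}

\begin{proof}
By Lemma~\ref{constants}, $G$ is generated by the permutations $\tau$ obtained
by following a path from $0$ to a point near some $b\in\Delta$, circling $b$
once, and returning. Fix such a $\tau\neq1$. For $\xi\in X$, let $\xi(b)$ be the
limit of $\xi$ when it is continued along the path and then straight to $b$. By
continuity of roots, $(\tau\xi)(b)=\xi(b)$ and
\[
f_b^n(x)-x=\prod_{\xi\in X,\ f^n(\xi)=\xi}\bigl(x-\xi(b)\bigr)
\qquad\text{for all }n\mid N.
\]

Let $S$ be the support of $\tau$, let $n$ be the least length of a cycle in $S$,
and let $\xi$ lie in such a cycle. Then $\xi$ and $\tau\xi$ are distinct roots
of $f^n(x)-x$ with the same limit, so Lemma~\ref{collisions} applies. In the
same way, the limit of every element of $S$ is a multiple root of $F(b,x)$.
Therefore
\[
|S|\leq\sum_je_j\leq2\sum_j(e_j-1)\leq2n.
\]
If $\tau$ is not a rotation, then $S$ consists of two $n$-cycles and equality
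holds throughout. In that case every $e_j$ is $2$, so $\tau$ acts on $S$ as an
involution without fixed points. Since $n$ is odd, $\tau$ cannot preserve either
cycle, and so it is a swap.
\end{proof}

\section{Fixed point statistics of groups generated by rotations and swaps}
\label{groups}

Give $G$ the uniform probability measure. For $\sigma\in G$, let $Z_n(\sigma)$
be the number of $n$-cycles that $\sigma$ fixes pointwise, and let
$Z(\sigma)=(Z_n(\sigma))_{n\mid N}$. Note that $Z$ is constant on conjugacy
classes. The group $G$ permutes the cycles. For an orbit $O$ of this action, let
$Y_O(\sigma)$ be the number of cycles in $O$ that $\sigma$ fixes pointwise.

\begin{lemma}\label{oneorbit}
If $O$ is an orbit of $n$-cycles, then
\[
\Pr(Y_O=0)\geq\frac13\qquad\text{and}\qquad\Pr(Y_O>0)\geq\frac1{2n}.
\]
In particular, $Y_O$ takes no value with probability greater than
$1-\frac1{3n}$.
\end{lemma}

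\begin{proof}
Call two cycles related if they are equal or are interchanged by a swap in $G$.
This is an equivalence relation: for distinct $A,B,C$, conjugating a swap of
$A,B$ by a swap of $B,C$ gives a swap of $A,C$. Rotations and swaps preserve
each class, so by Theorem~\ref{generators} the classes are the orbits. Thus
\emph{any two cycles in $O$ are interchanged by a swap}.

Write $Y=Y_O$ and $r=|O|$. We have just shown that $G$ maps onto the symmetric
group of $O$. If $r\geq2$, then $\Pr(Y=0)$ is at least the proportion of
derangements of $O$, which is $\sum_{i=0}^r(-1)^i/i!\geq\frac13$. If $r=1$, then
the elements with $Y>0$ form a subgroup, which is proper by
Lemma~\ref{constants}, so $\Pr(Y=0)\geq\frac12$.

For $A\in O$, let $G_A$ be the pointwise stabilizer of $A$. Since $G$ commutes
with $f$, this is the stabilizer of any one point of $A$, so $[G:G_A]\leq nr$.
If $B\in O\setminus\{A\}$, then $G_A$ contains swaps taking $B$ to every other
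member of $O\setminus\{A\}$, so $[G_A:G_A\cap G_B]\geq r-1$. Hence
\[
\E(Y)=\sum_{A\in O}\frac{|G_A|}{|G|}\geq\frac1n
\qquad\text{and}\qquad
\E(Y^2)=\E(Y)+\sum_{\substack{A,B\in O\\A\neq B}}\frac{|G_A\cap G_B|}{|G|}
\leq2\,\E(Y).
\]
The Cauchy--Schwarz inequality now gives
$\Pr(Y>0)\geq\E(Y)^2/\E(Y^2)\geq\frac1{2n}$.
\end{proof}

\begin{theorem}\label{spread}
If $\sigma$ and $\sigma'$ are independent uniform elements of $G$, then
\[
\Pr\bigl(Z(\sigma)=Z(\sigma')\bigr)\leq\prod_{n\mid N}\Bigl(1-\frac1{3n}\Bigr).
\]
\end{theorem}

\begin{proof}
A rotation or swap is supported on the cycles of a single orbit. By
Theorem~\ref{generators}, $G$ is therefore a direct product of subgroups $G_O$,
one for each orbit, with $G_O$ supported on the cycles of $O$. As $Y_O$ depends
only on the component in $G_O$, the variables $Y_O$ are independent.

For each $n\mid N$, choose an orbit $O_n$ of $n$-cycles. Condition on $\sigma'$
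and on the values $Y_O(\sigma)$ for all orbits $O$ that were not chosen. Since
$Z_n$ is the sum of the $Y_O$ over the orbits of $n$-cycles, the equation
$Z(\sigma)=Z(\sigma')$ then prescribes the value of each $Y_{O_n}(\sigma)$.
The result follows from independence and Lemma~\ref{oneorbit}.
\end{proof}

\section{Applying the theorems of Hilbert and Chebotarev}\label{final}

We use two standard theorems in the forms below. For the first, see
\cite[Theorem~2.1]{Cohen} or \cite[Chapters~9 and~13]{Serre}; density in $\Z^M$
is measured in large cubes centered at the origin. For the second,
see~\cite{SL}.

\begin{hilbert}
Let $\mathbf c=(c_1,\dots,c_M)$ be indeterminates, and let
$P\in\Z[\mathbf c][x]$ be monic, with set of roots $R$. For all $\mathbf m$
outside a subset of $\Z^M$ of density zero, the substitution
$\mathbf c\mapsto\mathbf m$ extends to a ring homomorphism
$\Z[\mathbf c][R]\to\overline\Q$ that maps $R$ bijectively to the set of roots
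of $P(\mathbf m,x)$. This bijection identifies the Galois group of $P$ over
$\Q(\mathbf c)$ with that of $P(\mathbf m,x)$ over $\Q$.
\end{hilbert}

\begin{chebotarev}
Let $K/\Q$ be a finite Galois extension, and let $T\subseteq\Gal(K/\Q)$ be
stable under conjugation. The unramified primes whose Frobenius elements lie in
$T$ have natural density $|T|/[K:\Q]$.
\end{chebotarev}

\begin{proof}[Proof of Theorem~\ref{main}]
The sum of the reciprocals of the odd positive integers diverges, so we may
choose an odd $N$ such that
\[
\binom M2\prod_{n\mid N}\Bigl(1-\frac1{3n}\Bigr)<\epsilon.
\]
With $F$, $X$, and $G$ as above, set
\[
T=\bigl\{(\sigma_1,\dots,\sigma_M)\in G^M\bigm|
Z(\sigma_1),\dots,Z(\sigma_M)\text{ are pairwise distinct}\bigr\}.
\]
This set is stable under conjugation. By Theorem~\ref{spread} and the union
bound, $|T|/|G|^M>1-\epsilon$.

Let $P=\prod_{i=1}^MF(c_i,x)$. Its roots are the germs $\xi(c_i)$, with
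$\xi\in X$ and $1\leq i\leq M$, and its Galois group over $\Q(\mathbf c)$ embeds
in $G^M$. It is all of $G^M$: by Lemma~\ref{constants}, moving $c_i$ around a
loop while the other variables stay fixed produces any element of the $i$th
factor. Take any $\mathbf m=(m_1,\dots,m_M)$ that has distinct entries and
satisfies the conclusion of the Hilbert Irreducibility Theorem for $P$. These
tuples have density one, so they give infinitely many sets
$\mathcal M=\{m_1,\dots,m_M\}$. The splitting field $K$ of $P(\mathbf m,x)$ has
Galois group $G^M$. For each $i$, the roots of $F(m_i,x)$ are identified with
$X$ in such a way that $f_{m_i}$ acts as $f$ and $G^M$ acts through its $i$th
factor.

Discarding finitely many primes, let $p$ be unramified in $K$ and such that the
distinct roots of $P(\mathbf m,x)$ stay distinct modulo a prime $\mathfrak p$
above $p$. Let $(\sigma_1,\dots,\sigma_M)$ be the Frobenius element at
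$\mathfrak p$. Reduction mod $\mathfrak p$ is a bijection from the roots of
$F(m_i,x)$ in $K$ to its roots in $\overline{\F}_p$, and it commutes with
$f_{m_i}$. A root reduces into $\F_p$ exactly when $\sigma_i$ fixes it. Thus,
for every $n\mid N$,
\[
\Gamma_{x^k+m_i,\,p}\text{ has exactly }Z_n(\sigma_i)
\text{ cycles of length }n.
\]
If the Frobenius element lies in $T$, these $M$ graphs are therefore pairwise
non-isomorphic. By the Chebotarev Density Theorem, this happens for a set of
primes of natural density $|T|/|G|^M>1-\epsilon$.
\end{proof}

\end{document}
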